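# Tardy jobs versus maximum tardiness: hardness with two job lengths and a tight quasi-polynomial bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heeger, Hermelin, Pinedo and Shabtay proved that bounding both the number of tardy jobs and the maximum tardiness on one machine is strongly NP-complete. We prove that it is NP-complete already when every processing time is 1 or 2. The same holds for every fixed pair of distinct processing times.

They also proved that $1||Lex(\sum U_j,T_{\max})$ is weakly NP-hard, and asked whether it is strongly NP-hard. We solve this problem in time $P^{O(\log P/\log\log P)}$, where $P$ is the total processing time. Under the Exponential Time Hypothesis, this exponent is optimal up to a constant factor. Under that hypothesis, the problem is therefore neither strongly NP-hard nor solvable in pseudo-polynomial time.

## 1. Introduction

A set $J$ of $n$ jobs is processed on one machine, starting at time 0. Job $j$ has an integer length (processing time) $p_j\ge1$ and an integer due date $d_j\ge0$. If it completes at time $C_j$, its tardiness is $\max(0,C_j-d_j)$, and it is *tardy* if this is positive.

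Write $U$ for the number of tardy jobs in a schedule and $T$ for its maximum tardiness. Their separate minima $U^*$ and $T^*$ are computable in $O(n\log n)$ time [8, 5]. Put $P=\sum_jp_j$ and $p_{\max}=\max_jp_j$. We study four problems.

- **Bounded:** given $k$ and $\ell$, is there a schedule with $U\le k$ and $T\le\ell$?
- **Lex(T,U):** minimize $U$ subject to $T=T^*$.
- **Lex(U,T):** minimize $T$ subject to $U=U^*$.
- **Ideal:** is there a schedule with both $U=U^*$ and $T=T^*$?

An algorithm for any of the first three problems decides Ideal.

### Previous results

For minimizing $U$ subject to arbitrary deadlines, Lawler [6] proved weak NP-hardness and Yuan [10] proved strong NP-hardness. To my knowledge, the best previous results for the problems above are those of Heeger, Hermelin, Pinedo and Shabtay [3]:

1. Bounded and Lex(T,U) are strongly NP-hard. The reduction uses unboundedly many distinct lengths.
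2. Lex(U,T) is weakly NP-hard.

They ask whether Lex(U,T) is strongly NP-hard. They also ask about fixed-parameter algorithms, for instance in the number of distinct lengths.

Bounded is a special case of unsplittable flow cover, in which all intervals have equal length (Section 2). With arbitrary intervals, that problem is W[1]-hard in the solution size [1]. The closely related general caching problem is NP-hard with page sizes $\{1,2,3\}$, by Folwarczný and Sgall [2], who ask about sizes $\{1,2\}$.

### New results

The first result strengthens the main theorem of [3].

**Theorem A.** *For all fixed integers $1\le a<b$, Bounded is NP-complete when every length lies in $\{a,b\}$, even if $\ell=T^*$. In particular, Bounded and Lex(T,U) are NP-hard with lengths in $\{1,2\}$.*

If all lengths equal $a$, both problems reduce to a minimum-cost assignment of jobs to the completion times $a,2a,\dots,na$. So Theorem A completes their classification for every fixed set of permitted lengths. It also rules out fixed-parameter algorithms for them in $p_{\max}$ or in the number of distinct lengths, unless $\mathsf{P}=\mathsf{NP}$.

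**Theorem B.**

*(a) Lex(U,T) is solvable in time $P^{O(\log p_{\max}/\log\log p_{\max})}$.*

*(b) Lex(U,T) is solvable in time $p_{\max}^{O(\log p_{\max})}\,n^{O(1)}$.*

*(c) Bounded is solvable in time $P^{O(\sqrt k)}$.*

**Theorem C.** *Ideal is W[1]-hard with parameter $U^*$, even with unary input. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $P^{o(\log P/\log\log P)}$, nor in time $f(U^*)P^{o(\sqrt{U^*})}$ for any function $f$.*

Thus the exponents in Theorem B(a) and (c) are optimal up to constant factors under ETH. Theorems B and C together answer the strong NP-hardness question of [3].

**Corollary D.** *Lex(U,T) is not strongly NP-hard unless $\mathsf{NP}\subseteq\mathsf{DTIME}(N^{O(\log N/\log\log N)})$. It has no pseudo-polynomial algorithm unless $\mathsf{FPT}=\mathsf{W}[1]$.*

Theorem A also answers the question of [2] for unit fault costs, and hence for general costs.

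**Corollary E.** *General caching is strongly NP-hard with page sizes in $\{1,2\}$ and unit fault costs, under both the optional and the forced policy.*

**Sources of ideas.** Passing choices monotonically between consecutive periods of length about $\ell$ comes from [3]. Our monotone tables resemble grid tiling with inequalities [7], and the grouping of variables in Section 6 follows [9]. Cutting an instance at sparse layers, as in Section 5, is a standard device from planar graph algorithms.

**Conventions.** We write $[n]=\{1,\dots,n\}$ and take logarithms to base 2. Running times omit the time to read the input. Parameters in asymptotic bounds are taken to be at least a suitable constant. Replacing $d_j$ by $\min(d_j,P)$ changes no tardiness, and afterwards the unary input size is polynomially related to $P$.

## 2. Schedules as covers

For $S\subseteq J$, let $p(S)$ be its total length, and let $S(t)$ be the total length of its jobs with due date at most $t$. The *demand* at time $t$ is
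$$D(t)=J(t)-t.$$

Fix $\ell\in\{0,1,2,\dots\}\cup\{\infty\}$. Job $j$ is *active* at time $t$ if $d_j\le t<d_j+\ell$. The active jobs of $S$ have total length
$$A_S(t)=S(t)-S(t-\ell).$$
Call $S$ an *$\ell$-cover* if $A_S(t)\ge D(t)$ for every integer $t\ge0$. For $\ell=\infty$ this reads $S(t)\ge D(t)$. Every $\ell$-cover is an $\infty$-cover.

**Lemma 1.** *A schedule with $U\le k$ and $T\le\ell$ exists if and only if there is an $\ell$-cover of at most $k$ jobs. The schedule can be computed from the cover in polynomial time.*

*Proof.* Given $S$, assign deadline $d_j+\ell$ to each job in $S$ and deadline $d_j$ to every other job. The required schedule exists exactly when these deadlines can be met for some $S$ with $|S|\le k$.

By the earliest-due-date rule [5], the deadlines can be met exactly when, for every $t\ge0$, the jobs with deadline at most $t$ have total length at most $t$. In that case sorting by deadline meets them. The total length in question is $J(t)-A_S(t)$. ∎

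In particular, $U^*$ is the minimum size of an $\infty$-cover. The earliest-due-date rule also gives
$$T^*=\max_{t\ge0}D(t).\tag{1}$$

## 3. A grid of due dates

Both hardness proofs use the same layout. Fix positive integers $r,c,v,L$ and put $\ell=Lcv$. For $(i,j,x)\in[r+1]\times[c]\times[v]$, the *slot* $(i,j,x)$ is the time
$$L\big((i-1)cv+(j-1)v+x\big).$$
It lies in *row* $i$, *column* $j$ and *cell* $(i,j)$, at *position* $x$. The slots are the times $L,2L,\dots,H$, where $H=(r+1)\ell$. A job lies in a slot if that slot is its due date.

The jobs active at slot $(i,j,x)$ are those of row $i$ at or before $(j,x)$, together with those of row $i-1$ strictly after $(j,x)$. At the *row end* $(i,c,v)$, exactly the jobs of row $i$ are active.

### Prescribing the demand

Suppose we want demand $\delta_s$ at the $s$-th slot, where the last of these values is at most 0. Put $\delta_0=0$. In the $s$-th slot, place jobs of total length
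$$L+\delta_s-\delta_{s-1}.\tag{2}$$
We will check in each construction that this load can be realized.

By telescoping, $D(sL)=\delta_s$. Between consecutive multiples of $L$, the active set is constant and $D$ decreases. Also, $D\le0$ before the first slot and from the last slot on. Hence $S$ is an $\ell$-cover if and only if $A_S\ge\delta$ at every slot.

### Forcing a table

A *monotone table* is a matrix $(x_{ij})\in[v]^{r\times c}$ with
$$x_{1j}\ge x_{2j}\ge\dots\ge x_{rj}\quad\text{for every }j.$$
A set of jobs *encodes* this table if it consists of exactly one job from each slot $(i,j,x_{ij})$.

Fix positive numbers $B_1,\dots,B_r$, and put $B_0=B_{r+1}=0$. Give each job of row $i$ the *nominal length* $B_i$. Let $N_S(i,j,x)$ be the total nominal length of the jobs of $S$ active at slot $(i,j,x)$. Define
$$\Delta(i,j,x)=(j-1)B_i+(c-j)B_{i-1}+\begin{cases}\min(B_{i-1},B_i)&\text{if }x<v,\\ B_i&\text{if }x=v.\end{cases}$$

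**Lemma 2.** *Let $S$ consist of exactly $c$ jobs from each of the rows $1,\dots,r$. Then $N_S\ge\Delta$ at every slot if and only if $S$ encodes a monotone table.*

*Proof.* We first show that $N_S\ge\Delta$ forces one job per cell. Fix $j$. For $i\in[r]$, let $j+e_i$ be the number of jobs of $S$ in the first $j$ cells of row $i$. Put $e_0=e_{r+1}=0$. For every $i\in[r+1]$,
$$N_S(i,j,v)-\Delta(i,j,v)=e_iB_i-e_{i-1}B_{i-1}.$$
Therefore
$$0=e_0B_0\le e_1B_1\le\dots\le e_{r+1}B_{r+1}=0,$$
and all $e_i$ vanish. This holds for every $j$, so $S$ has exactly one job in each cell of rows $1,\dots,r$.

Now let $S$ be any set with one job in each of these cells, at positions $x_{ij}$. Then
$$N_S(i,j,x)=(j-1)B_i+(c-j)B_{i-1}+B_i\,\mathbf 1[x_{ij}\le x]+B_{i-1}\,\mathbf 1[x_{i-1,j}>x],$$
where terms with coefficient $B_0$ or $B_{r+1}$ are omitted. This is at least $\Delta(i,j,x)$ whenever $x=v$ or $i\in\{1,r+1\}$. In the remaining cases, it is smaller than $\Delta(i,j,x)$ exactly when $x_{i-1,j}\le x<x_{ij}$. Such a slot exists exactly when the table is not monotone. ∎

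## 4. Two lengths suffice

We prove Theorem A. Membership in NP is clear. For hardness, take a 3-SAT formula with $m$ clauses, each with exactly three literal occurrences.

### From the formula to a table

Let $v=3$ and $r=6m$. Use one column for each variable and one for each clause, and let $c$ be the number of columns.

List the $3m$ literal occurrences so that all negative occurrences precede all positive ones. Assign row $2u$ to the $u$-th occurrence. Suppose this occurrence belongs to variable $z$ and is the $s$-th occurrence of clause $C$ in the list, where $s\in[3]$. In row $2u$, declare the following slots *bad*:

- position $4-s$ of column $C$;
- position 3 of column $z$, if the literal is $\neg z$;
- positions 1 and 2 of column $z$, if the literal is $z$.

All other slots are *good*. In particular, odd rows have no bad slots.

**Lemma 3.** *The formula is satisfiable if and only if some monotone table uses at most one bad slot in each row.*

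*Proof.* Given a satisfying assignment, make every column constant. A variable column has value 3 if the variable is true, and 1 otherwise. For each clause choose a true occurrence, say its $s$-th, and give the clause column the value $4-s$.

In the row of an occurrence, the variable column uses a bad slot only if the literal is false. The clause column uses a bad slot only if the literal is true. So each row uses at most one bad slot.

Conversely, take a monotone table with at most one bad slot per row. We claim that every clause column uses a bad slot. Let $i_1<i_2<i_3$ be the rows of the occurrences of clause $C$.

- If $x_{i_2,C}=2$, this slot is bad.
- If $x_{i_2,C}=3$, then $x_{i_1,C}=3$, which is bad.
- If $x_{i_2,C}=1$, then $x_{i_3,C}=1$, which is bad.

For each clause, select an occurrence in whose row the clause column uses a bad slot. In that row the variable column must use a good slot.

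Suppose that $\neg z$ is selected in row $i$ and $z$ is selected in row $i'$. Then $i<i'$, while $x_{i,z}\le2$ and $x_{i',z}=3$. This contradicts monotonicity. The selected literals can therefore all be made true, which satisfies the formula. ∎

### From the table to jobs

Call jobs of length $a$ *short* and jobs of length $b$ *long*. Use Section 3 with
$$L=2ab,\qquad B_1=\dots=B_r=b,\qquad \delta=\Delta-(b-a).$$
In row 1, $\Delta(1,j,x)$ equals $(j-1)b$ for $x<3$ and $jb$ for $x=3$. In rows $2,\dots,r$ it equals $cb$. In row $r+1$ it equals $(c-j)b$. The loads (2) are therefore as follows.

| Slot | Load | Jobs placed there |
|---|---|---|
| $(1,1,1)$ | $L-b+a$ | $2a-1$ long and one short |
| $(1,j,3)$ | $L+b$ | $2a+1$ long |
| $(r+1,j,1)$ | $L-b$ | $2a-1$ long |
| any other good slot | $L$ | $2a$ long |
| any bad slot | $L$ | $2b$ short |

Every good slot contains a long job, and bad slots contain only short jobs. For fixed $a,b$ there are $O(m^2)$ jobs.

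**Lemma 4.** *This instance has an $\ell$-cover of at most $rc$ jobs if and only if the formula is satisfiable.*

*Proof.* Suppose the formula is satisfiable, and take a table from Lemma 3. Encode it by a set $S$, choosing a long job whenever the slot is good. Then $|S|=rc$.

The jobs active at any slot come from two consecutive rows, one of which is odd. So at most one active job of $S$ is short. Lemma 2 gives
$$A_S\ge N_S-(b-a)\ge\Delta-(b-a)=\delta$$
at every slot. Thus $S$ is an $\ell$-cover.

Conversely, let $S$ be an $\ell$-cover with $|S|\le rc$. If $q$ jobs of $S$ are active at a slot, then $qb\ge\delta>\Delta-b$. Since $b$ divides $\Delta$, it follows that $qb\ge\Delta$.

At the row ends, this forces at least $c$ jobs in each of rows $1,\dots,r$. So $S$ has exactly $c$ jobs in each of these rows and no others. The inequality $qb\ge\Delta$ now says $N_S\ge\Delta$. By Lemma 2, $S$ encodes a monotone table.

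The demand at the end of row $i\le r$ is $cb-(b-a)$. Hence at most one of the $c$ jobs chosen in that row is short, and the table uses at most one bad slot there. By Lemma 3, the formula is satisfiable. ∎

### Arranging that $\ell=T^*$

The jobs constructed so far have total length $P_0=H-(b-a)$. Add $3\ell/b$ long jobs with the common due date
$$t^*=P_0+2\ell\ge H+\ell.$$
Before $t^*$, the demand is unchanged and is at most $cb\le\ell$. For $t\ge t^*$, it equals $\ell-(t-t^*)$. By (1), $T^*=\ell$.

The new jobs are active exactly on $[t^*,t^*+\ell)$, where no old job is active. So the $\ell$-covers of the enlarged instance are exactly the unions of an old $\ell$-cover with at least $\ell/b$ new jobs. Taking $k=rc+\ell/b$ proves Theorem A. ∎

### Proof of Corollary E

In general caching, pages have sizes, and the cache has a given capacity and is initially empty. With unit fault costs, each request for an absent page costs 1. That page must then be loaded under the *forced* policy, and may be loaded under the *optional* policy. Pages can be evicted at any time.

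Take an instance from Theorem A with lengths in $\{1,2\}$. We may assume $k\le n$ and $d_j\le P$. Put
$$u_t=A_J(t)-\max(0,D(t))\le P.$$
A set $S$ is an $\ell$-cover exactly when $A_{J\setminus S}(t)\le u_t$ for $0\le t\le P+\ell$. If some $u_t$ is negative, the answer is no, so assume otherwise.

Use a cache of capacity $P$ and one page of size $p_j$ for each job $j$. For $t=0,\dots,P+\ell$, issue these requests:

1. Request the page of each job with $t\in\{d_j,d_j+\ell\}$.
2. Issue $n+1$ successive batches. Each batch takes $P-u_t$ fresh pages of size 1, requests all of them once, and then requests all of them again.

Every page is requested twice. Call it *kept* if it stays in the cache between its two requests. The total cost is the number of pages plus the number of pages not kept.

Consider the optional policy. If $S$ is an $\ell$-cover, we can keep every page except those of $S$. Conversely, suppose at most $k\le n$ pages are not kept. For each $t$, some batch is then kept entirely. So the kept pages of jobs active at $t$ have total size at most $u_t$. The jobs whose pages are not kept thus form an $\ell$-cover of size at most $k$.

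For the forced policy we use a standard padding (cf. [2]). Enlarge the cache by 2, and after each request insert a request for a fresh page of size 2. The extra space can hold the currently requested page, but is needed by a fresh page in every gap between original requests. So exactly the same sets of original pages can be kept, and the cost rises by a fixed amount. ∎

## 5. Algorithms

The case $\ell=0$ is decided by (1), so we assume $1\le\ell\le P$. We also assume $d_j\le P$ for all $j$.

The next lemma explains why the two lexicographic problems differ. When $U$ is minimum, the lengths of the tardy jobs must grow geometrically over time.

**Lemma 5.** *If $S$ is an $\ell$-cover with $|S|=U^*$, then $p_j>S(d_j-\ell)$ for every $j\in S$.*

*Proof.* Suppose $p_j\le S(d_j-\ell)$, and let $S'=S\setminus\{j\}$. For $t<d_j$ we have $S'(t)=S(t)\ge D(t)$. For $t\ge d_j$,
$$S'(t)=S(t)-p_j\ge S(t)-S(d_j-\ell)\ge S(t)-S(t-\ell)\ge D(t).$$
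So $S'$ is an $\infty$-cover with fewer than $U^*$ jobs, a contradiction. ∎

Let $M=\lfloor P/\ell\rfloor$. Divide the jobs into *periods*
$$R_i=\{j:i\ell\le d_j<(i+1)\ell\},\qquad -1\le i\le M+1.$$
The first and last periods are empty. For a set $S$, write $S_i=S\cap R_i$, and call period $i$ *$q$-heavy* if $|S_i|>q$.

**Lemma 6.** *Given integers $q,h\ge0$, one can in time $P^{O(q+h+1)}$ either return an $\ell$-cover or report failure, with the following guarantee. If an $\ell$-cover $S$ has at most $h$ periods that are $q$-heavy, then a cover of size at most $|S|$ is returned.*

*Proof.* Put $w_i=p(S_i)$. Let $y_i(\tau)$ be the total length of the jobs in $S_i$ due by time $i\ell+\tau$. Since $D(t)\le0$ for $t\ge P$, a set $S$ is an $\ell$-cover exactly when the following holds for each $i=0,\dots,M+1$:
$$y_i(\tau)+w_{i-1}-y_{i-1}(\tau)\ge D(i\ell+\tau)\qquad(0\le\tau<\ell).\tag{3}$$
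For a given $i$, this condition involves only $S_{i-1}$ and $S_i$.

*The outer graph.* Create a vertex $(i,X)$ for each period $i$ and each $X\subseteq R_i$ with $|X|\le q$. There are at most $(M+3)(n+1)^q$ vertices.

Create an arc from $(i,X)$ to $(i',X')$ whenever $0\le i'-i-1\le h$. Its cost is
$$|X'|+\min\sum_{i<u<i'}|S_u|.$$
The minimum is over all sets $S_u\subseteq R_u$, for $i<u<i'$, that satisfy (3) for the indices $i+1,\dots,i'$ when $S_i=X$ and $S_{i'}=X'$. The cost is infinite if no such sets exist.

A finite-cost path from $(-1,\emptyset)$ to $(M+1,\emptyset)$ yields an $\ell$-cover whose size is the cost of the path. Conversely, a cover $S$ as in the statement gives a path of cost at most $|S|$, through the vertices $(i,S_i)$ of its periods that are not $q$-heavy. So it suffices to compute the arc costs and find a shortest path.

*Computing an arc cost.* Let $\mu(t,z)$ be the minimum size of a set of jobs that all have due date $t$ and have total length exactly $z$. Put $\mu(t,z)=\infty$ if there is no such set. The usual knapsack recurrence computes all needed values in time $P^{O(1)}$.

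Enumerate the totals $w_u\in\{0,\dots,P\}$ for the at most $h$ intermediate periods $i<u<i'$. For each choice, run a dynamic program over $\tau=-1,0,\dots,\ell-1$.

Its state is the vector $(y_u(\tau))_{i<u<i'}$, with $0\le y_u(\tau)\le w_u$. It starts at the zero vector and must end at $(w_u)$. At step $\tau\ge0$, keep only the states that satisfy the inequalities (3) at offset $\tau$ for the indices $i+1,\dots,i'$. These inequalities depend only on the state, the enumerated totals, $X$ and $X'$. The transition from $\tau-1$ to $\tau$ costs
$$\sum_{i<u<i'}\mu\big(u\ell+\tau,\;y_u(\tau)-y_u(\tau-1)\big).$$

Jobs with different due dates are chosen independently, and (3) depends only on the total length chosen at each due date. So minimizing over all totals gives the arc cost, together with sets attaining it. The time per arc is $(P+1)^{3h}P^{O(1)}$. Since $n\le P$, the lemma follows. ∎

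### Proof of Theorem B

**(c)** Take $q=h=\lceil\sqrt k\rceil$. A set of at most $k$ jobs has at most $h$ periods that are $q$-heavy. Apply Lemmas 6 and 1.

For (a) and (b), compute $U^*$ and try $\ell=0,1,\dots,P$ in order. For each $\ell$, we must find an $\ell$-cover $S$ of size $U^*$ if one exists. By Lemma 5, such a cover satisfies
$$p_j>\sum_{u\le i-2}p(S_u)\qquad\text{for every }j\in S_i.\tag{4}$$

**(a)** Let $i_1<\dots<i_h$ be the $q$-heavy periods of $S$, and let $\lambda_s$ be the shortest length in $S_{i_s}$. Since $i_s\le i_{s+2}-2$, inequality (4) gives $\lambda_{s+2}>(q+1)\lambda_s$. Consequently,
$$h\le2+\frac{2\log p_{\max}}{\log(q+1)}.$$
Take $q=\lceil\sqrt{\log p_{\max}}\rceil$ and apply Lemma 6 with this upper bound on $h$. Both parameters are $O(\log p_{\max}/\log\log p_{\max})$.

**(b)** Take $q=0$. Let $i_1<\dots<i_h$ be the periods that meet $S$, and put $W_s=p(S_{i_1})+\dots+p(S_{i_s})$. For $s\le h-2$, inequality (4) gives $W_s<p_{\max}$ and $W_{s+2}>2W_s$. Hence $h\le2\log p_{\max}+4$. Moreover, $p(S_{i_s})<p_{\max}$ except possibly for the last two values of $s$.

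On the path representing $S$ in Lemma 6, every intermediate period of every arc meets $S$. In each arc computation we may therefore require $w_u<p_{\max}$ for all but the last two intermediate periods. The time per arc becomes $p_{\max}^{O(\log p_{\max})}P^{O(1)}$. The outer graph has $M+3$ vertices and $P\le np_{\max}$, which proves (b). ∎

## 6. Matching lower bounds

We use an intermediate problem.

**Table.** The input consists of positive integers $r,c,v,F$, explicitly listed functions $f_{ij}:[v]\to\{0,\dots,F\}$ for $i\in[r]$ and $j\in[c]$, and thresholds $\theta_i\in\{0,\dots,cF\}$. Decide whether some monotone table satisfies
$$\sum_{j=1}^c f_{ij}(x_{ij})\ge\theta_i\qquad\text{for every }i\in[r].$$

**Lemma 7.** *Given an instance of Table, put $k=rc+1$. In time $\big(vF(3k)^r\big)^{O(1)}$ one can either correctly reject it or construct an equivalent instance of Ideal with*
$$U^*=k,\qquad P\le vF(3k)^{O(r)},\qquad \max_jd_j\le P.$$

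*Proof.* Use Section 3 with
$$B_i=F(3k)^i\quad(i\in[r]),\qquad L=(c+1)(B_r+F).$$
These values satisfy
$$k(B_{i-1}+F)<B_i\qquad(i\in[r]).\tag{5}$$

Let $\delta=\Delta$, except that $\delta=cB_i+\theta_i$ at the end of each row $i\le r$. Then $0\le\delta\le c(B_r+F)$, so every load (2) is at least $B_r+F$.

In each slot $(i,j,x)$ with $i\le r$, place one *main job* of length $B_i+f_{ij}(x)$. Fill the remaining load of every slot with jobs of length 1. The last prescribed demand is 0, so the total length so far is $H$.

Finally, add a job $Z$ of length $2\ell$ and due date $H+\ell$. Then $P=(r+3)\ell$, which satisfies the stated bound and exceeds every due date. Before $H+\ell$ the demand is less than $\ell$, and $D(H+\ell)=\ell$. By (1), $T^*=\ell$.

*Step 1: $U^*\ge k$.* Let $S$ be an $\infty$-cover with $|S|\le k$. Suppose it contains fewer than $c$ main jobs of some row $i\le r$. At the end $t$ of that row, (5) gives
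$$S(t)\le(c-1)B_i+k(B_{i-1}+F)<cB_i\le D(t),$$
a contradiction. So $S$ contains at least $c$ main jobs from each of rows $1,\dots,r$.

If $|S|=rc$, it contains exactly $c$ from each and nothing else. Then
$$p(S)\le cB_r+k(B_{r-1}+F)<(c+1)B_r<\ell=D(H+\ell),$$
again a contradiction. Thus $U^*\ge rc+1=k$.

*Step 2: an $\ell$-cover $S$ with $|S|\le k$ gives a solution of Table.* The only job active at time $H+\ell$ is $Z$, so $Z\in S$. By Step 1, the set $S'=S\setminus\{Z\}$ consists of exactly $c$ main jobs from each of rows $1,\dots,r$. At every slot,
$$N_{S'}\ge A_{S'}-kF\ge\Delta-kF>\Delta-B_1.$$
Both $N_{S'}$ and $\Delta$ are multiples of $B_1$, so $N_{S'}\ge\Delta$. By Lemma 2, $S'$ encodes a monotone table. At the end of row $i$, the cover inequality reads
$$cB_i+\sum_jf_{ij}(x_{ij})\ge cB_i+\theta_i.$$
So the table is a solution.

*Step 3: a solution of Table gives an $\ell$-cover of size $k$.* Take $Z$ and the main jobs encoding the solution. Main jobs are at least as long as their nominal lengths, so Lemma 2 and the threshold inequalities give $A_S\ge\delta$ at every slot. After time $H$, the demand is positive only on $[H+\ell,H+2\ell)$, where $Z$ covers it.

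Now compute $U^*$. If $U^*>k$, reject, which is correct by Step 3. Otherwise $U^*=k$ and $T^*=\ell$, and the equivalence follows from Steps 2 and 3 and Lemma 1. ∎

A *separable system* has $g$ unknowns $z_1,\dots,z_g\in[v]$ and $e\ge1$ equations
$$\sum_{j=1}^g\varphi_{uj}(z_j)=\tau_u\qquad(u\in[e]).$$
The functions $\varphi_{uj}:[v]\to\{0,\dots,F\}$ are listed explicitly, with $F\ge v$ and $\tau_u\in\{0,\dots,gF\}$.

**Lemma 8.** *A separable system can be converted in polynomial time into an equivalent instance of Table with $c=2g$, $r=2e+2$, and the same $v$ and $F$.*

*Proof.* Put $\varphi_{uj}=0$ for $g<j\le2g$, and use the following rows.

| Row $i$ | $f_{ij}(x)$ | $\theta_i$ |
|---|---|---|
| $1$ | $v-x$ | $g(v-1)$ |
| $2u$, for $u\in[e]$ | $\varphi_{uj}(x)$ | $\tau_u$ |
| $2u+1$, for $u\in[e]$ | $F-\varphi_{uj}(x)$ | $cF-\tau_u$ |
| $r$ | $x$ | $g(v+1)$ |

Given a solution of the system, the constant columns $x_{ij}=z_j$ and $x_{i,g+j}=v+1-z_j$, for $j\in[g]$, meet every threshold with equality.

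Conversely, in a solution of Table, the first and last rows give
$$\sum_jx_{1j}\le g(v+1)\le\sum_jx_{rj}.$$
By monotonicity, every column is constant. Rows $2u$ and $2u+1$ then say that the values of the first $g$ columns satisfy equation $u$. ∎

Together, Lemmas 7 and 8 either reject a separable system or produce an equivalent instance of Ideal with
$$U^*=4g(e+1)+1,\qquad P\le F^2(2eg)^{O(e)}.\tag{6}$$
The construction time, including unary output, is polynomial in this bound on $P$.

### Proof of Theorem C

**W[1]-hardness.** We reduce from Clique. Take a simple graph on vertex set $[N]$ with at least one edge, and a parameter $\kappa\ge2$.

For each $s\in[\kappa]$, introduce an unknown selecting a vertex $\alpha_s$. For each pair $s<s'$, introduce an unknown selecting an ordered pair $(\beta_{ss'},\gamma_{ss'})$ of adjacent vertices. Index all domains by $[N^2]$, repeating values as necessary, and take $v=F=N^2$. For each pair $s<s'$, impose
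$$\alpha_s+(N-\beta_{ss'})=N,\qquad \alpha_{s'}+(N-\gamma_{ss'})=N.$$

This separable system is solvable exactly when the graph has a clique of size $\kappa$. It has $g,e=O(\kappa^2)$. By (6),
$$U^*=O(\kappa^4),\qquad P\le N^4\,2^{O(\kappa^2\log\kappa)}.$$
This is a parameterized reduction with unary output.

**ETH bounds.** By the sparsification lemma [4], ETH implies that for some $\varepsilon>0$, 3-SAT with $m$ clauses cannot be solved in time $O(2^{\varepsilon m})$. Take a formula with $m$ clauses, each with exactly three literal occurrences, and an integer $g\ge2$.

For each clause with literals $\lambda_1,\lambda_2,\lambda_3$, introduce fresh Boolean variables $s,s'$ and the equation
$$\lambda_1+\lambda_2+\lambda_3+s+s'=3.$$
These $m$ equations are solvable exactly when the formula is satisfiable. They involve at most $5m$ variables, and each left side always lies in $\{0,\dots,5\}$.

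Divide the variables into $g$ groups of size $\lceil5m/g\rceil$, padding with unused variables. Treat the assignment of each group as one unknown, so that $v=2^{\lceil5m/g\rceil}$.

Divide the equations into $g$ groups of size at most $\lceil m/g\rceil$. Within each group, multiply the equations by $1,6,6^2,\dots$ and add them. By uniqueness of base-6 representations, the sum is equivalent to the group.

Each literal and each added variable contributes a nonnegative term that depends on only one unknown. We thus have a separable system with $e=g$ and $F=\max(v,6^{\lceil m/g\rceil})$. By (6),
$$U^*=4g(g+1)+1,\qquad \log P=O(m/g+g\log g).\tag{7}$$

First take $g=\lceil\sqrt{m/\log m}\rceil$. Then $\log P=O(\sqrt{m\log m})$, and the reduction takes time $2^{o(m)}$. An algorithm for Ideal with running time
$$P^{o(\log P/\log\log P)}=2^{o(\log^2P/\log\log P)}$$
would decide the formula in time $2^{o(m)}$, contradicting ETH.

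Next suppose that Ideal is solvable in time $f(U^*)P^{o(\sqrt{U^*})}$. For fixed $g$, both $f(U^*)$ and the term $g\log g$ in (7) are constants. The reduction followed by this algorithm therefore takes time $O(2^{\varepsilon_gm})$, where
$$\varepsilon_g=O(1/g)\cdot\big(O(1)+o(g)\big)\longrightarrow0\quad\text{as }g\to\infty.$$
A sufficiently large constant $g$ gives $\varepsilon_g<\varepsilon$, again contradicting ETH. ∎

### Proof of Corollary D

If Lex(U,T) is strongly NP-hard, every problem in NP reduces in polynomial time to instances with polynomially bounded $P$. Theorem B(a) then decides inputs of length $N$ in time $N^{O(\log N/\log\log N)}$.

A pseudo-polynomial algorithm for Lex(U,T) would decide unary Ideal in polynomial time. By Theorem C, this implies $\mathsf{FPT}=\mathsf{W}[1]$. ∎

## References

1. A. Cristi, M. Mari, A. Wiese. Fixed-parameter algorithms for unsplittable flow cover. STACS 2020, 42:1–42:17.
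2. L. Folwarczný, J. Sgall. General caching is hard: even with small pages. arXiv:1506.07905.
3. K. Heeger, D. Hermelin, M. L. Pinedo, D. Shabtay. Minimizing the number of tardy jobs and maximal tardiness on a single machine is NP-hard. arXiv:2404.02784.
4. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63 (2001), 512–530.
5. J. R. Jackson. Scheduling a production line to minimize maximum tardiness. Research Report 43, Management Science Research Project, UCLA, 1955.
6. E. L. Lawler. Scheduling a single machine to minimize the number of late jobs. Technical Report UCB/CSD-83-139, UC Berkeley, 1983.
7. D. Marx, A. Sidiropoulos. The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems. SoCG 2014.
8. J. M. Moore. An $n$ job, one machine sequencing algorithm for minimizing the number of late jobs. *Management Science* 15 (1968), 102–109.
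9. M. Pătraşcu, R. Williams. On the possibility of faster SAT algorithms. SODA 2010.
10. J. Yuan. Unary NP-hardness of minimizing the number of tardy jobs with deadlines. *Journal of Scheduling* 20 (2017). doi:10.1007/s10951-016-0479-8.
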